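\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathcal F}

\title{The list coloring of squares of minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square $G^2$ of a graph $G$ joins every two vertices at distance at most two. Havet, van den Heuvel, McDiarmid and Reed asked for the least constant $\sigma$ such that $\chi(G^2)\le(\sigma+o(1))\Delta(G)$ throughout a given minor-closed class. We prove that in every proper minor-closed class the list chromatic number of $G^2$ is asymptotically equal to its fractional chromatic number. This gives a formula for $\sigma$ in terms of fractional edge colorings of hypergraphs. In particular, $\sigma=2$ for $K_5$-minor-free graphs and $\sigma=7/3$ for $K_{4,4}$-minor-free graphs, and the same constants hold for list coloring.
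\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, $N[v]$ for $N(v)\cup\{v\}$, and $\Delta(G)$ or $\Delta$ for the maximum degree. The fractional, ordinary and list chromatic numbers are denoted by $\chi_f\le\chi\le\ch$. Every term $o(1)$ refers to $\Delta\to\infty$ within a fixed class of graphs.

The \emph{square} $G^2$ has vertex set $V(G)$, and two vertices are adjacent in it if their distance in $G$ is one or two. Wegner \cite{Weg} conjectured that $\chi(G^2)\le\lfloor 3\Delta/2\rfloor+1$ for planar graphs with $\Delta\ge8$. This bound holds for $K_4$-minor-free graphs \cite{LWZ}, and a recent preprint proves it for planar graphs of large maximum degree \cite{W26}. Havet, van den Heuvel, McDiarmid and Reed \cite{HHMR} proved that $\ch(G^2)\le(3/2+o(1))\Delta$ for $K_{3,m}$-minor-free graphs, for each fixed $m$; see also \cite{AEH} and the survey \cite{Cr}. Their proof reduces the problem to list edge coloring of multigraphs and then follows Kahn \cite{Ka}.

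That reduction is not available once three vertices may have many common neighbors, as they may in a $K_5$-minor-free graph. A general bound for degenerate graphs \cite{KMR} gives $\ch(G^2)\le9\Delta+1$ in this case. Call a minor-closed class \emph{proper} if it omits some graph. The following question is raised in \cite[Section 6]{HHMR}, together with an example showing that the answer is at least $2$ for $K_{4,4}$-minor-free graphs.

\vspace{2mm}\noindent{\bf Question A.} Given a proper minor-closed class $\F$, what is the least constant $\sigma(\F)$ such that $\chi(G^2)\le(\sigma(\F)+o(1))\Delta(G)$ for $G\in\F$?

\vspace{2mm}
A related conjecture of Kostochka and Woodall \cite{KW} asserted that $\ch(G^2)=\chi(G^2)$ for every graph. It is false \cite{KP}, even for planar graphs \cite{Ha}, and for general graphs the ratio of the two sides is unbounded \cite{KPRY}. We show that it is asymptotically true in every proper minor-closed class.

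To state the results, let $H$ be a hypergraph with nonempty edges and nonnegative edge weights $w$. Put $\Delta(H,w)=\max_v\sum_{e\ni v}w(e)$. The \emph{fractional chromatic index} $\chi^*(H,w)$ is the least total weight that can be placed on the matchings of $H$ so that those containing any edge $e$ have weight at least $w(e)$. For integral $w$, the \emph{blow-up} $H[w]$ is the bipartite graph obtained from $V(H)$ by adding, for each edge $e$, exactly $w(e)$ new vertices with neighborhood $e$. We say that $H$ is \emph{$\F$-admissible} if all its blow-ups belong to $\F$.

\begin{theorem}\label{main}
Let $\F$ be a proper minor-closed class with unbounded maximum degree.
\begin{itemize}
\item[$(1)$] Every $G\in\F$ satisfies $\ch(G^2)\le(1+o(1))\chi_f(G^2)$. Consequently $\ch(G^2)\le(\sigma(\F)+o(1))\Delta(G)$.
\item[$(2)$] $\sigma(\F)$ is the supremum of $\chi^*(H,w)/\Delta(H,w)$ over all $\F$-admissible hypergraphs $H$ and nonzero integral weightings $w$.
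\item[$(3)$] For the class of $K_5$-minor-free graphs, $\sigma=2$.
\item[$(4)$] For the class of $K_{r+1,m}$-minor-free graphs, where $m>r\ge2$, we have $\sigma\le r-1+1/r$. Equality holds if $r-1$ is a prime power and $m\ge(r-1)^2$. In particular, $\sigma=7/3$ for $K_{4,m}$-minor-free graphs whenever $m\ge4$.
\end{itemize}
\end{theorem}

The case $r=2$ recovers the bound of \cite{HHMR} without Kahn's method. All four parts rest on the fact that $\ch(G^2)$ is almost determined by the neighborhoods of boundedly many vertices. For $X\subseteq V(G)$ and $\emptyset\ne e\subseteq X$, let $w_X(e)$ be the number of vertices $v\notin X$ with $N(v)\cap X=e$. Let $H_X$ be the hypergraph on $X$ formed by the sets of positive weight. Thus $H_X[w_X]$ is a subgraph of $G$.

\begin{theorem}\label{local}
For every $t$ and every $\varepsilon>0$ there are $M$ and $\Delta_0$ with the following property. Every $K_t$-minor-free graph $G$ with $\Delta(G)\ge\Delta_0$ has a set $X$ of at most $M$ vertices such that $\ch(G^2)\le(1+\varepsilon)\chi^*(H_X,w_X)$.
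\end{theorem}

Our plan has some resemblance to the work of Yang and Wu \cite{YW} on total colorings of $K_5$-minor-free graphs. They cut the graph along small separators and study one piece in a way that tolerates its boundary. The main new obstacles are groups of vertices of degree three with the same neighbors, and they treat such a group as a single edge coloring problem with lists. For squares these groups may have size linear in $\Delta$, so we turn them into weighted hyperedges. Where they use Wagner's tree-decomposition, we use random separators that leave pieces of bounded size. The passage from fractional to list coloring uses an idea of Alon, Tuza and Voigt \cite{ATV}, namely that each color chooses a random independent set. Section \ref{structure} constructs the groups and the pieces, and Sections \ref{prooflocal} and \ref{proofmain} prove the two theorems.

\section{Structural properties of $K_t$-minor-free graphs}\label{structure}

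Let $\prec$ be a linear order on $V(G)$. Denote by $W_r(x)$ the set of vertices $h$ such that $h$ is the least vertex of some path of length at most $r$ from $x$ to $h$. In particular, $x\in W_r(x)$. We need the following fact about weak coloring numbers.

\begin{lemma}[see \cite{HOQRS}]\label{wcol}
For every $t$ there is an integer $c$ such that every $K_t$-minor-free graph has a linear order with $|W_4(x)|\le c$ for all vertices $x$.
\end{lemma}

Fix a $K_t$-minor-free graph $G$ with such an order, and a number $\theta\in(0,1)$. Let $\Delta=\Delta(G)$, and assume that $\theta^c\Delta>1$.

For a vertex $x$, let $a(x)$ be the least vertex of $N[x]$. The \emph{word} of $x$ is the sequence of pairs
\[
(h,\dist(x,h)),\qquad h\in W_2(x),\quad h\succeq a(x),
\]
in increasing order of $h$. It has at most $c$ entries. Its first entry is at $a(x)$, and its last entry is $(x,0)$. A \emph{prefix} is an initial segment of the word of some vertex. For a nonempty prefix $Q$, let $V(Q)$ be the set of vertices whose words begin with $Q$, and put $n(Q)=|V(Q)|$. The first entry of $Q$ shows that $n(Q)\le\Delta$. We set $n(\emptyset)=\Delta$.

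Let $Q$ have length $j$, and let $Q_i$ be its initial segment of length $i$. We call $Q$ \emph{large} if $n(Q_i)\ge\theta\,n(Q_{i-1})$ for all $1\le i\le j$, and \emph{small} otherwise. The empty prefix is large. Every large prefix $P$ satisfies
\[
n(P)\ge\theta^c\Delta>1, \tag{I}
\]
so it has no entry of the form $(h,0)$.

Let $P(x)$ be the longest large prefix of the word of $x$, and let $\tau(x)$ be the vertex in the next entry. Then $a(x)\preceq\tau(x)\preceq x$, and
\[
n(Q)<\theta\,n(P(x))\quad\text{for every small prefix $Q$ of the word of $x$.} \tag{II}
\]
For a nonempty large prefix $P$, define
\[
U(P)=\{x:P(x)=P\},\qquad e(P)=\{h:(h,1)\text{ is an entry of }P\}.
\]
The set $e(P)$ is nonempty, and each of its vertices is adjacent to all of $V(P)\supseteq U(P)$. Let $\Gamma$ be the graph whose vertices are the nonempty large prefixes, where distinct $P,P'$ are adjacent if $e(P)\cap e(P')\ne\emptyset$. Finally, for $h\in V(G)$ put
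\[
R(h)=\{P(y):y\in N[h],\ y\succeq h,\ P(y)\neq\emptyset\}.
\]

\begin{lemma}\label{count}
Let $s=4^c+1$ and $h\in V(G)$.
\begin{itemize}
\item[$(a)$] At most $4^c$ prefixes have their last entry at $h$.
\item[$(b)$] An independent set of $\Gamma$ contains at most $s$ members of $R(h)$.
\item[$(c)$] $\sum_{P:\,h\in e(P)}n(P)\le c\Delta$. Hence $h$ belongs to $e(P)$ for at most $c\theta^{-c}$ vertices $P$ of $\Gamma$, and $\sum_{P'\in N_\Gamma[P]}n(P')\le c^2\Delta$ for each $P\in V(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ If $g\preceq h$ both lie in $W_2(x)$, then joining the two paths at $x$ shows that $g\in W_4(h)$. A prefix ending at $h$ is therefore determined by stating, for each vertex of $W_4(h)$, whether it is absent or occurs with distance $0$, $1$ or $2$.

$(b)$ Let $y\in N[h]$ and $y\succeq h$. The word of $y$ has an entry $(h,0)$ or $(h,1)$. If this entry lies in $P(y)$, then $h\in e(P(y))$, and all such prefixes form a clique of $\Gamma$. Otherwise $P(y)$ is determined by the prefix of the word of $y$ that ends at $h$. By $(a)$, this leaves at most $4^c$ possibilities.

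$(c)$ If $h\in e(P)$, then $V(P)\subseteq N(h)$. Each vertex lies in at most $c$ of the sets $V(P)$, which gives the first inequality. The other two follow from (I) and $|e(P)|\le c$.
\end{proof}

The next lemma is a special case of a result of Dvo\v{r}\'ak \cite{Dv}. We include a short proof.

\begin{lemma}\label{fragile}
For all positive integers $t,D$ and all $\zeta\in(0,1)$ there is $M_0$ with the following property. Every $K_t$-minor-free graph $B$ with $\Delta(B)\le D$ has a random vertex set $Z$ such that $\Pr(v\in Z)\le\zeta$ for each vertex $v$, and each component of $B-Z$ has at most $M_0$ vertices.
\end{lemma}

\begin{proof}
Recursive use of the separator theorem of Alon, Seymour and Thomas \cite{AST}, as in \cite{LT}, gives the following standard fact. For each $\beta>0$, one can delete at most a $\beta$-fraction of the vertices of a $K_t$-minor-free graph so that the orders of the remaining components are bounded in terms of $t$ and $\beta$.

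By the minimax theorem and continuity, it suffices to find, for each positive vertex weighting $\mu$ of total weight one, a set $Z$ with $\mu(Z)\le\zeta$ that leaves components of bounded order. Put $K=3D/\zeta$ and $\ell=\lceil3/\zeta\rceil$, and call $\lfloor\log_K\mu(v)\rfloor$ the level of $v$.

First delete each vertex $v$ having a neighbor of weight at least $K\mu(v)$. This costs at most $D/K=\zeta/3$, and the levels of adjacent remaining vertices differ by at most one. Next delete the lightest residue class of levels modulo $\ell$, at a cost of at most $\zeta/3$. Within each remaining component, the weights differ by a factor of at most $K^\ell$. Applying the standard fact to each component with $\beta=\zeta/(3K^\ell)$ costs at most another $\zeta/3$.
\end{proof}

We now combine random independent sets of small subgraphs of $\Gamma$ into one with bounded dependence. The exponential clocks below are a form of the rounding of Kleinberg and Tardos \cite{KT}.

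\begin{lemma}\label{glue}
For each $\eta\in(0,1)$ there is $M_1=M_1(t,\theta,\eta)$ with the following property. Let $p:V(\Gamma)\to[0,1]$. Suppose that for each $C\subseteq V(\Gamma)$ with $|C|\le M_1$, some random independent set $I_C$ of $\Gamma[C]$ contains each $P\in C$ with probability $p(P)$. Then $\Gamma$ has a random independent set $I$, determined by a finite family of independent random variables, such that for each $P\in V(\Gamma)$,
\begin{itemize}
\item[$(a)$] $(1-\eta)p(P)\le\Pr(P\in I)\le p(P)$, and
\item[$(b)$] the event $P\in I$ is determined by a subfamily $\Omega_P$ of the variables, and $\Omega_P\cap\Omega_{P'}\ne\emptyset$ for at most $M_1$ vertices $P'$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a representative $x_P\in V(P)$ for each $P\in V(\Gamma)$. A vertex represents at most $c$ prefixes. Let $B$ be the spanning subgraph of $G$ with edges $x_Ph$, where $h\in e(P)$. In $B$, a vertex has at most $c$ earlier neighbors and, by Lemma \ref{count}$(c)$, at most $c\theta^{-c}$ later neighbors. Set
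\[
D=\lceil c+c\theta^{-c}\rceil,\qquad b=1+D+D^2,\qquad \zeta=\eta/(2b^2).
\]
Take $M_0$ and $Z$ from Lemma \ref{fragile}, and put $M_1=c(D+1)^{M_0+4}$.

A \emph{piece} is a nonempty set of the form $\{P:x_P\in V(J)\}$, where $J$ is a component of $B-Z$. It has at most $cM_0\le M_1$ elements. Let $\rho(C)$ be the probability that $C$ is a piece, and let $\mathcal C=\{C:\rho(C)>0\}$.

The representatives of $N_\Gamma[P]$ lie in the ball of radius two about $x_P$ in $B$, which has at most $b$ vertices. So at most $b$ pieces meet $N_\Gamma[P]$. If $Z$ misses the ball, then one piece contains $N_\Gamma[P]$. Therefore
\[
q(P):=\frac{\sum_{C\supseteq N_\Gamma[P]}\rho(C)}{\sum_{C\cap N_\Gamma[P]\ne\emptyset}\rho(C)}
\ \ge\ \frac{1-b\zeta}{1+b^2\zeta}\ \ge\ 1-\eta .
\]

For each $C\in\mathcal C$, take a copy of $I_C$ and an exponential random variable $T_C$ of rate $\rho(C)$, all independent. Among the members of $\mathcal C$ meeting $N_\Gamma[P]$, let $C(P)$ be the one with least $T_C$. Put $P$ into $I$ if $N_\Gamma[P]\subseteq C(P)$ and $P\in I_{C(P)}$.

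Suppose that $P,P'\in I$ are adjacent. Each of $C(P)$ and $C(P')$ then meets both closed neighborhoods, so $C(P)=C(P')$. This contradicts the independence of $I_{C(P)}$. Thus $I$ is independent. Also $\Pr(P\in I)=q(P)p(P)$, which proves $(a)$.

Let $\Omega_P$ consist of the variables $T_C$ and $I_C$ for which $C$ meets $N_\Gamma[P]$. If $\Omega_P$ meets $\Omega_{P'}$, then $x_P$ and $x_{P'}$ are at distance at most $M_0+4$ in $B$. This proves $(b)$.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{prooflocal}

Suppose that each vertex $v$ of a graph has a demand $f(v)\ge0$. A \emph{fractional $\beta$-coloring} for $f$ is a random independent set that contains each $v$ with probability $f(v)/\beta$. For $w\ne0$, the number $\chi^*(H,w)$ is the least such $\beta$ for the line graph of $H$ with demands $w$. We use two elementary facts.
\begin{description}
\item[(F1)] A fractional coloring continues to exist if demands are decreased or $\beta$ is increased. A fractional $\beta$-coloring for $f$ and a fractional $\beta'$-coloring for $f'$ can be mixed to give a fractional $(\beta+\beta')$-coloring for $f+f'$.
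\item[(F2)] If $N[v]$ has total demand at most $\beta$, then a fractional $\beta$-coloring of the other vertices extends to $v$. Indeed, with probability at least $f(v)/\beta$ no neighbor of $v$ is chosen.
\end{description}

We may assume that $\varepsilon\le1$. With $c$ and $s$ as in Section \ref{structure}, define
\[
\eta=\frac{\varepsilon}{10c^2},\qquad \lambda=\frac{\eta}{5cs},\qquad \theta=\lambda^2,\qquad M=cM_1(t,\theta,\eta).
\]
Let $\Delta=\Delta(G)$ be sufficiently large in terms of these constants. We keep the notation of Section \ref{structure}, and put
\[
\kappa=\max_{|X|\le M}\chi^*(H_X,w_X),\qquad \kappa'=(1+3\eta c^2)\kappa,\qquad k=\lfloor(1+\varepsilon)\kappa\rfloor .
\]
Taking $X$ to be a single vertex of degree $\Delta$ shows that $\kappa\ge\Delta$. Since $\kappa'/(1-\eta)\le(1+0.6\varepsilon)\kappa$, it follows that
\[
\kappa'/(1-\eta)\le k\le2\kappa'. \tag{III}
\]
Give each vertex $x$ a list $L(x)$ of $k$ colors. We must color $G^2$ from these lists. For $P\in V(\Gamma)$, let $u(P)=|U(P)|$ and $f(P)=u(P)+2\eta\,n(P)$.

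\begin{claim}\label{piece}
If $C\subseteq V(\Gamma)$ and $|C|\le M_1$, then $\Gamma[C]$ has a fractional $\kappa'$-coloring for $f$.
\end{claim}

\begin{proof}
Let $X=\bigcup_{P\in C}e(P)$, so that $|X|\le M$. Take a random matching of $H_X$ that contains each edge $e$ with probability $w_X(e)/\kappa$. For each of its edges $e$, select uniformly one vertex $v\notin X$ with $N(v)\cap X=e$. No two selected vertices have a common neighbor in $X$. Hence the prefixes $P\in C$ for which $U(P)$ contains a selected vertex form an independent set, and $P$ belongs to this set with probability $|U(P)\setminus X|/\kappa$.

By (F2) and Lemma \ref{count}$(c)$, the demands $3\eta\,n(P)$ have a fractional $3\eta c^2\Delta$-coloring. By (I), $|X|\le\eta\,n(P)$, and so $f(P)\le|U(P)\setminus X|+3\eta\,n(P)$. The claim now follows from (F1) and $\Delta\le\kappa$.
\end{proof}

\begin{claim}\label{allot}
There are sets of colors $A(P)$, $P\in V(\Gamma)$, such that adjacent prefixes have disjoint sets and
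\[
u(P)+\eta\,n(P)\le|L(x)\cap A(P)|\le3n(P) \tag{IV}
\]
whenever $x$ is at distance at most three from $V(P)$ in $G$.
\end{claim}

\begin{proof}
By Claim \ref{piece}, Lemma \ref{glue} applies with $p=f/\kappa'$. For each color $\gamma$ occurring in a list, take an independent copy $I_\gamma$ of the resulting random set. Define $A(P)=\{\gamma:P\in I_\gamma\}$. Then adjacent prefixes have disjoint sets.

The variable $|L(x)\cap A(P)|$ is binomial. By (III), its mean lies between $f(P)$ and $2f(P)\le2.4\,n(P)$. If (IV) fails, then this variable differs from its mean by more than $\eta\,n(P)$. By Chernoff's inequality and (I), this has probability at most
\[
2\exp(-\eta^2n(P)/8)\le2\exp(-\eta^2\theta^c\Delta/8).
\]
As $V(P)$ lies in the neighborhood of one vertex, at most $2\Delta^4$ vertices $x$ need to be considered for each $P$. By Lemma \ref{glue}$(b)$, each failure event is mutually independent of all but at most $2M_1\Delta^4$ of these events. For large $\Delta$, the Lov\'asz Local Lemma (see \cite{AS}) gives an outcome in which none occurs.
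\end{proof}

Fix these sets. Let $A(\emptyset)$ be the set of all colors, and put $u(\emptyset)=0$. Since $k\ge\Delta$, the lower bound in (IV) also holds for $P=\emptyset$ and every $x$.

We color the vertices $x$ in nondecreasing order of $\tau(x)$, breaking ties arbitrarily. Let $Q$ be a small prefix ending at $h$, and let $P'\in R(h)$. At a given moment, $P'$ is \emph{full for $Q$} if at least $\lambda\,n(P')$ vertices of $V(Q)$ already have colors in $A(P')$. We give $x$ any color of $L(x)\cap A(P(x))$ that obeys the following rules.
\begin{description}
\item[R1.] The color is not in $A(P')$ for any $P'$ that is full for a small prefix of the word of $x$.
\item[R2.] The color has not been used on a neighbor of $x$ in $G^2$.
\end{description}
Rule R1 ensures that for all $Q$ and $P'$ as above, at every moment,
\[
\text{at most $\lambda\,n(P')+1$ vertices of $V(Q)$ have colors in $A(P')$.} \tag{V}
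\]
It remains to show that a color is always available. Let $x$ be the next vertex, and write $P=P(x)$ and $n=n(P)$.

We first count the colors excluded by R1. Let $Q$ be a small prefix of the word of $x$, ending at $h$. By Lemma \ref{count}$(b)$, each color lies in $A(P')$ for at most $s$ members $P'$ of $R(h)$. Together with (II), this gives
\[
\sum_{P'\text{ full for }Q}n(P')\le\frac{s\,n(Q)}{\lambda}<\frac{s\theta n}{\lambda}=s\lambda n .
\]
For each $P'\in R(h)$, the set $V(P')$ meets $N[h]$, and $\dist(x,h)\le2$. So (IV) applies to $x$ and $P'$. There are at most $c$ choices of $Q$, and hence R1 excludes at most $3cs\lambda n$ colors of $L(x)$.

We next count the colors of $A(P)$ excluded by R2. Let $z$ be a colored neighbor of $x$ in $G^2$, so that $\tau(z)\preceq\tau(x)$. Let $h$ be the least vertex of a shortest path from $x$ to $z$ in $G$. Then $h\in W_2(x)\cap W_2(z)$. There are three cases.

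\medskip\noindent\textbf{Case 1:} $h=z$.

Then $z\in W_2(x)$, so there are at most $c$ such vertices $z$.

\medskip\noindent\textbf{Case 2:} $h\ne z$ and $h\prec\tau(z)$.

Since $\tau(z)\preceq\tau(x)\preceq x$, we have $h\ne x$. Thus $h$ is a common neighbor of $x$ and $z$, and $(h,1)$ is an entry of both $P$ and $P(z)$. Either $z\in U(P)$, or $P(z)$ is adjacent to $P$ in $\Gamma$ and the color of $z$ is outside $A(P)$. These vertices exclude at most $u(P)$ colors of $A(P)$.

\medskip\noindent\textbf{Case 3:} $h\ne z$ and $h\succeq\tau(z)$.

The word of $z$ has a small prefix $Q$ ending at $h$. By Lemma \ref{count}$(a)$, there are at most $cs$ choices for the pair $(h,Q)$. Moreover, $x\in N[h]$ and $x\succeq h$. If $P\ne\emptyset$, then $P\in R(h)$, and (V) shows that $V(Q)$ uses at most $\lambda n+1$ colors of $A(P)$. If $P=\emptyset$, the same holds because $n(Q)<\theta\Delta\le\lambda n$. These vertices exclude at most $cs(\lambda n+1)$ colors of $A(P)$.

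\medskip
By (I), for large $\Delta$ the two rules together exclude at most
\[
u(P)+4cs\lambda n+c+cs<u(P)+5cs\lambda n=u(P)+\eta n
\]
colors of $L(x)\cap A(P)$. By (IV), a color remains for $x$. Hence $\ch(G^2)\le k$, and Theorem \ref{local} is proved. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

We need a bound on the fractional chromatic index. The first part of the next lemma follows from a theorem of F\"uredi, Kahn and Seymour \cite{FKS}, and the second is a weighted form of a theorem of F\"uredi \cite{Fu}. For completeness we give the extreme point argument, which goes back to those papers; see also \cite{CL}.

\begin{lemma}\label{fks}
Let $r\ge2$, and suppose that every edge of $H$ has at most $r$ vertices. Then $\chi^*(H,w)\le(r-1+1/r)\Delta(H,w)$ for every weighting $w$. If $r=3$ and $H$ does not contain the Fano plane, then $\chi^*(H,w)\le2\Delta(H,w)$.
\end{lemma}

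\begin{proof}
Let $\beta\ge r-1$ be the asserted coefficient. We discard isolated vertices and use induction on $|E(H)|$. As $\chi^*(H,w)$ is homogeneous and convex in $w$, it suffices to prove $\chi^*(H,w)\le\beta$ when $w$ is an extreme point of the polytope $\{w\ge0:\Delta(H,w)\le1\}$. By induction, we may assume that all weights are positive.

Suppose that some vertex lies in at most $r-1$ edges, and let $e$ be the heaviest of them. The edges meeting $e$, including $e$, have total weight at most
\[
(r-1)w(e)+(r-1)(1-w(e))\le\beta .
\]
We apply induction to $H-e$ and finish by (F2).

Otherwise each vertex lies in at least $r$ edges, so $|V(H)|\le|E(H)|$. Since $w$ is a positive extreme point, it is the unique solution of those vertex constraints that hold with equality. This gives $|E(H)|\le|V(H)|$. It follows that $H$ is $r$-uniform and $r$-regular, and uniqueness forces $w\equiv1/r$. The line graph of $H$ has maximum degree at most $r(r-1)$, so $E(H)$ splits into $r(r-1)+1$ matchings. Giving each of them weight $1/r$ proves the first part.

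If $r=3$, then by Brooks' theorem six matchings suffice unless the line graph has a component $K_7$. Such a component consists of seven triples on seven points, any two of which meet in exactly one point. This is the Fano plane.
\end{proof}

Choose $t$ with $K_t\notin\F$, so that every graph of $\F$ is $K_t$-minor-free. The new vertices in an independent set of $H[w]^2$ correspond to the edges of a matching of $H$. Therefore
\[
\chi^*(H,w)\le\chi_f(H[w]^2). \tag{VI}
\]

\medskip\noindent\textbf{Proof of (1).} Since $H_X[w_X]$ is a subgraph of $G$, (VI) gives $\chi^*(H_X,w_X)\le\chi_f(G^2)$ for every $X$. Now apply Theorem \ref{local}.

\medskip\noindent\textbf{Proof of (2).} Denote the supremum by $\sigma^*$. The class $\F$ contains all stars, so admissible hypergraphs with an edge exist. Their edges have fewer than $t$ vertices because $K_{t,t}\notin\F$. Thus $\sigma^*$ is finite by Lemma \ref{fks}.

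Let $H$ be admissible, and let $w\ne0$ be integral. For all large integers $j$, the graph $H[jw]\in\F$ has maximum degree $j\Delta(H,w)$. By (VI), its square needs at least $j\chi^*(H,w)$ colors. Hence $\sigma(\F)\ge\sigma^*$.

Conversely, fix $\varepsilon>0$ and take $M$ from Theorem \ref{local}. Up to isomorphism, there are finitely many hypergraphs on at most $M$ vertices. So there is an integer $j$ such that, for each inadmissible one, the blow-up with constant weight $j$ lies outside $\F$.

Let $G\in\F$ have large maximum degree $\Delta$, and take $X$ from Theorem \ref{local}. Delete from $H_X$ all edges of weight less than $j$. This lowers $\chi^*$ by at most $j2^M$. The remaining hypergraph is admissible, because its blow-up with constant weight $j$ is a subgraph of $G$. Its weighted degrees are at most $\Delta$. Therefore
\[
\ch(G^2)\le(1+\varepsilon)(\sigma^*\Delta+j2^M).
\]
As $\varepsilon$ is arbitrary, $\sigma(\F)\le\sigma^*$.

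\medskip\noindent\textbf{Proof of (3).} The graph $K_{4,4}$ has a $K_5$ minor, so the edges of an admissible hypergraph have at most three vertices. The blow-up of the Fano plane with constant weight three contains a subdivision of $K_7$, so an admissible hypergraph contains no Fano plane. By (2) and Lemma \ref{fks}, $\sigma\le2$.

For the lower bound we use the example of \cite{HHMR}. Let $H$ have the six $2$-subsets of $\{1,2,3,4\}$ as vertices. For each $i$, the three subsets containing $i$ form an edge. Any two of the four edges meet, and each vertex lies in two of them. So $\chi^*(H,1)/\Delta(H,1)=2$. The edges of $H$ are triangles of the octahedron, viewed as the line graph of $K_4$. Each blow-up of $H$ is thus a subgraph of a graph obtained from the octahedron by $3$-sums with copies of $K_4$. Clique-sums of planar graphs have no $K_5$ minor, so $H$ is admissible and $\sigma\ge2$.

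\medskip\noindent\textbf{Proof of (4).} The edges of an admissible hypergraph have at most $r$ vertices, and the upper bound follows from (2) and Lemma \ref{fks}.

Now let $r-1\ge2$ be a prime power and let $m\ge(r-1)^2$. Take for $H$ a projective plane of order $r-1$. It has $r^2-r+1$ points and as many lines. Any two lines meet, and each point is on $r$ lines. Thus $\chi^*(H,1)/\Delta(H,1)=r-1+1/r$.

Suppose that a blow-up of $H$ has a $K_{r+1,m}$ minor. The new vertices are pairwise nonadjacent and have degree $r$, while $K_{r+1,m}$ has minimum degree $r+1$. So each branch set contains a point of $H$. But there are $r+1+m\ge r^2-r+2$ branch sets, a contradiction. Hence $H$ is admissible, and the proof of Theorem \ref{main} is complete. \qed

\section{Conclusion}

Theorem \ref{main} gives the leading term $2\Delta$ for squares of $K_5$-minor-free graphs, but our proof does not give a bounded error term. We expect the following analogue of Wegner's conjecture.

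\begin{conjecture}
There is a constant $C$ such that $\ch(G^2)\le2\Delta(G)+C$ for every $K_5$-minor-free graph $G$.
\end{conjecture}

For other classes, Theorem \ref{main}(2) turns Question A into a problem on fractional matchings, and we have not evaluated the supremum in general. For $K_6$-minor-free graphs, parts (2) and (3) together with Lemma \ref{fks} give $2\le\sigma\le13/4$. It would be interesting to know the exact value.

\end{document}
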